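\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{microtype,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\gon}{gon}

\title{A short proof that treewidth is at most gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, directly from the definitions, of the theorem of van Dobben de Bruyn and Gijswijt that the treewidth of a connected graph is at most its divisorial gonality. The vertices are ordered greedily, and the width of the ordering is bounded by taking a pointwise maximum of firing scripts. No brambles, search games, reduced divisors or firing sequences are needed.

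The same argument applies to metric graphs with arbitrary real edge lengths.
\end{abstract}

\section{Introduction and notation}
Place some chips on the vertices of a connected graph $G$. To \emph{fire} a set $U$ of vertices is to send one chip out of $U$ along each edge that leaves $U$, and this is allowed as long as no vertex goes into debt. The gonality $\gon(G)$ is the least number of chips that can be placed so that any prescribed vertex can be given a chip by repeated firing.

Van Dobben de Bruyn and Gijswijt \cite{DG} proved that $\gon(G)$ is at least the treewidth $\tw(G)$, as conjectured in \cite{Dob}. They follow a chain of firings towards a reduced divisor, turn one of its cuts into a hitting set for a bramble, and apply the duality theorem of Seymour and Thomas \cite{ST}. Harp, Jackson, Jensen and Speeter \cite{HJJS} strengthened the bound by means of the scramble number; their route to treewidth uses the same ingredients. Closest to the present note is the proof of Bodlaender, van Dobben de Bruyn, Gijswijt and Smit \cite{BDGS}, which avoids brambles. It runs Dhar's burning algorithm repeatedly, shows that this process terminates, and simulates the firings by a monotone search strategy, which is then converted into a tree decomposition.

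As in \cite{BDGS}, we shrink connected sets while using chips to bound the size of their neighbourhoods. The saving is that we never follow the chips from one firing to the next. We show that in every connected set some vertex can be given a chip without firing any vertex of the set. We delete that vertex and repeat. The ways of reaching the deleted vertices may be chosen independently of each other, because a pointwise maximum merges them into one configuration in which the neighbours of a remaining set can be counted.

The rest of Section~1 contains the definitions and two standard lemmas, with their proofs. The theorem is proved in Section~2 and illustrated in Section~3. Section~4 carries the proof over to metric graphs.

\subsection{Graphs}
Throughout, $G=(V,E)$ is a finite connected loopless graph, in which parallel edges are permitted. A set $C\subseteq V$ is \emph{connected} if it is nonempty and induces a connected subgraph. We write $N(C)$ for the set of vertices outside $C$ that have a neighbour in $C$, and we identify components with their vertex sets. Inequalities and maxima of vectors in $\Z^V$ are taken pointwise.

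\subsection{Divisors}
The terminology is that of \cite{Baker,BN}. A \emph{divisor} is a vector $D\in\Z^V$, where $D(v)$ is thought of as the number of chips on $v$. Its \emph{degree} is $\deg(D):=\sum_v D(v)$, and it is \emph{effective} if $D\geq 0$. With $Q$ the Laplacian of $G$, the divisors \emph{equivalent} to $D$ are those of the form $D_x:=D-Qx$ with $x\in\Z^V$. Explicitly,
\begin{equation}\label{fire}
D_x(v)=D(v)+\sum_{uv\in E}\bigl(x(u)-x(v)\bigr),
\end{equation}
where the sum has one term for each edge at $v$. Note that $\deg(D_x)=\deg(D)$, and that adding a constant to $x$ does not change $D_x$.

A divisor $D$ has \emph{positive rank} if for each $q\in V$ there is an $x\in\Z^V$ with $D_x\geq 0$ and $D_x(q)\geq 1$. The \emph{gonality} $\gon(G)$ is the least degree of such a divisor. Since positive rank is preserved by equivalence, this least degree is attained by an effective divisor. Firing $U$ turns $D$ into $D_{\one_U}$, so every placement that succeeds in the game above has positive rank. (The converse also holds \cite{DG}, but will not be used.)

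The following observation is known; see for instance \cite[Section 3]{HMY}, where it is used to show that linear systems on metric graphs are tropically convex.

\begin{lemma}\label{mono}
Let $D$ be a divisor and let $x,y\in\Z^V$.
\begin{itemize}
\item[(i)] If $x\leq y$ and $x(v)=y(v)$, then $D_x(v)\leq D_y(v)$. The inequality is strict if $x(u)<y(u)$ for some neighbour $u$ of $v$.
\item[(ii)] If $D_x$ and $D_y$ are effective, then so is $D_{\max(x,y)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is immediate from \eqref{fire}. Part (ii) follows from (i), since at each vertex $\max(x,y)$ agrees with $x$ or with $y$.
\end{proof}

\subsection{Treewidth}
We use the same definition as \cite{DG}. A graph is \emph{chordal} if each of its cycles of length at least four has a chord. The \emph{treewidth} $\tw(G)$ is the least $k$ for which some chordal graph on $V$, with no clique of more than $k+1$ vertices, joins every pair that is adjacent in $G$.

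Given an ordering $v_1,\ldots,v_n$ of $V$, let $C_i$ be the component of $G-\{v_1,\ldots,v_{i-1}\}$ that contains $v_i$. Then
\begin{equation}\label{nested}
v_j\in N(C_i)\quad\Longrightarrow\quad j<i\ \text{ and }\ C_i\cup\{v_j\}\subseteq C_j.
\end{equation}
Indeed, $N(C_i)$ consists of deleted vertices, so $j<i$, and then $C_i\cup\{v_j\}$ is a connected subset of $\{v_j,\ldots,v_n\}$. The next lemma is the usual bound from elimination orderings; see \cite{RTL,BFKKT}.

\begin{lemma}\label{order}
For every ordering of $V$ we have $\tw(G)\leq\max_i|N(C_i)|$.
\end{lemma}
\begin{proof}
Form a graph $H$ on $V$ by joining each $v_i$ to all of $N(C_i)$. Vertices adjacent in $G$ are adjacent in $H$, and by \eqref{nested} the earlier neighbours of $v_i$ in $H$ are exactly the vertices of $N(C_i)$. These form a clique: if $v_h,v_j\in N(C_i)$ with $h<j$, then $v_h$ has a neighbour in $C_i\subseteq C_j$, so $v_h\in N(C_j)$. By looking at the last vertex of a cycle or a clique, we see that $H$ is chordal and that its cliques have at most $1+\max_i|N(C_i)|$ vertices.
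\end{proof}

\section{Proof of the main theorem}

\begin{theorem}[\cite{DG}]\label{main}
Every connected graph $G$ satisfies $\tw(G)\leq\gon(G)$.
\end{theorem}

Fix an effective divisor $D$ of positive rank and degree $\gon(G)$. By a \emph{script} we mean a vector $y\in\Z^V$ with $y\geq 0$ and $D_y\geq 0$. The zero vector is a script, and by Lemma~\ref{mono}(ii) a maximum of scripts is a script. We need two lemmas: one to select a vertex, and one to count neighbours.

\begin{lemma}\label{select}
For every connected set $C$ there are a vertex $v\in C$ and a script $y$ such that $y$ vanishes on $C$ and $D_y(v)\geq 1$.
\end{lemma}
\begin{proof}
Take $q\in C$ and $x\in\Z^V$ with $D_x\geq 0$ and $D_x(q)\geq 1$. Add a constant to $x$ so that its maximum on $C$ is $0$. Then $y:=\max(x,0)$ vanishes on $C$, and it is a script by Lemma~\ref{mono}(ii).

If $x(q)=0$, then $D_y(q)\geq D_x(q)\geq 1$ by Lemma~\ref{mono}(i). Otherwise, the connected set $C$ contains adjacent vertices $u,v$ with $x(u)<0=x(v)$, and the same lemma gives $D_y(v)>D_x(v)\geq 0$.
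\end{proof}

\begin{lemma}\label{count}
Let $C\subseteq V$. Suppose that for each $w\in N(C)$ there is a script $y_w$ that vanishes on $C\cup\{w\}$ and satisfies $D_{y_w}(w)\geq 1$. Then $|N(C)|\leq\deg(D)$.
\end{lemma}
\begin{proof}
Let $z$ be the maximum of $0$ and all the $y_w$. This is a script that vanishes on $C$. Split $N(C)$ into the set $A$ where $z=0$ and the set $B$ where $z\geq 1$.

Each $w\in A$ has kept its chip: $D_z(w)\geq D_{y_w}(w)\geq 1$ by Lemma~\ref{mono}(i). Each $w\in B$ has sent a chip into $C$: by \eqref{fire},
\[
\sum_{v\in C}D_z(v)\ \geq\ \sum_{v\in C}\,\sum_{uv\in E}z(u)\ \geq\ |B|.
\]
As $D_z$ is effective and $A$ is disjoint from $C$, we get $\deg(D)=\deg(D_z)\geq|A|+|B|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We order $V$ greedily. Having chosen $v_1,\ldots,v_{i-1}$, let $C_i$ be any component of $G-\{v_1,\ldots,v_{i-1}\}$. Lemma~\ref{select} provides a vertex $v_i\in C_i$ and a script $y_i$ that vanishes on $C_i$ and satisfies $D_{y_i}(v_i)\geq 1$.

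If $v_j\in N(C_i)$, then $y_j$ vanishes on $C_i\cup\{v_j\}$ by \eqref{nested}. So Lemma~\ref{count} applies to every $C_i$, and Lemma~\ref{order} gives
\[
\tw(G)\leq\max_i|N(C_i)|\leq\deg(D)=\gon(G).\qedhere
\]
\end{proof}

\begin{remark}
The edge $uv$ in Lemma~\ref{select} reflects a principle used in both \cite{DG} and \cite{BDGS}: a firing that splits a connected set moves a chip within that set. Charging a boundary vertex to a chip that it sends inwards also occurs in \cite{BDGS}, one firing at a time. The contribution here is the greedy ordering, together with the use of the maximum $z$ to do all the charging at once.
\end{remark}

\section{An example}

\begin{example}[Rectangular grid]
Let $G$ be the grid with vertices $(a,b)$, where $1\leq a\leq m$ is the row and $1\leq b\leq n$ is the column, and let $D$ have one chip on each vertex of the first column. The script $y^s(a,b):=\max(s-b,0)$ moves these $m$ chips to column $s$ and vanishes on columns $s,\ldots,n$. The greedy procedure may therefore list the vertices column by column, in order of increasing row, using $y^s$ for all of column $s$.

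Suppose that $v_i=(r,s)$ with $r>1$ and $1<s<n$. Then $C_i$ consists of the vertices $(a,s)$ with $a\geq r$ and all later columns. In Lemma~\ref{count} we find $z=y^s$ and
\[
A=\{(a,s)\mid a<r\},\qquad B=\{(a,s-1)\mid a\geq r\}.
\]
Of the $m$ chips of $D_z$, exactly $r-1$ lie on $A$, and the other $m-r+1$ have entered $C_i$ from $B$. Thus both kinds of neighbour occur, and the count is tight.
\end{example}

\section{Metric graphs}
In \cite{DG} the bound is extended to metric graphs by changing the edge lengths to integers and passing to a subdivision. The proof in Section~2 can instead be run on the metric graph itself.

Let $\Gamma$ be obtained from $G$ by viewing each edge as a segment of positive real length. A divisor is now a finitely supported function $D:\Gamma\to\Z$. The vectors $x$ are replaced by continuous real functions on $\Gamma$ with finitely many linear pieces, all of integer slope, and \eqref{fire} becomes
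\[
D_x(p):=D(p)+(\text{sum of the outgoing slopes of $x$ at $p$}).
\]
Again $\deg(D_x)=\deg(D)$. Positive rank and $\gon(\Gamma)$ are defined as before, with $q$ ranging over all points of $\Gamma$.

\begin{theorem}[\cite{DG}]
If $\Gamma$ is a metric graph with underlying connected graph $G$, then $\tw(G)\leq\gon(\Gamma)$.
\end{theorem}
\begin{proof}
Let $D$ be effective, of positive rank and of degree $\gon(\Gamma)$. Subdividing an edge cannot lower the treewidth, since treewidth is monotone under minors \cite[Chapter 12]{Diestel}. So we may assume that $D$ is supported on $V$. Define scripts as before; sets $C$ remain sets of vertices.

If $x\leq y$ and $x(p)=y(p)$, then each outgoing slope of $y$ at $p$ is at least the corresponding slope of $x$. This gives the weak inequality in Lemma~\ref{mono}(i), and hence also part (ii). Only two further steps need attention.

The first is the strict inequality in Lemma~\ref{select}, where $x(u)<0=x(v)$ for an edge $e=uv$. Since $D_x\geq 0$ and $D$ vanishes on the interior of $e$, the function $x$ is convex on $e$. Its slope leaving $v$ along $e$ is therefore negative, while that of $y=\max(x,0)$ is nonnegative. Hence $D_y(v)>D_x(v)$.

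The second is the count in Lemma~\ref{count} for $B:=\{w\in N(C)\mid z(w)>0\}$. For $w\in B$, walk along an edge from $w$ to $C$ and stop at the first zero $p_w$ of $z$. This point lies in $C$ or in the interior of the edge, so not in $A$. All outgoing slopes of $z$ at $p_w$ are nonnegative, and the one pointing back to $w$ is at least $1$. Different vertices $w$ use different edges, so $D_z$ has at least $|B|$ chips in total on the points $p_w$.

Both lemmas therefore hold on $\Gamma$, and the greedy ordering gives $\tw(G)\leq\deg(D)$ exactly as in Section~2.
\end{proof}

\end{document}
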